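# Griggs's nesting conjecture holds in rank three and fails in rank four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griggs conjectured in 1975 that every rank-unimodal poset with the normalized matching property has a nested chain partition. The conjecture was open even in rank 3. We disprove it with an explicit poset of rank 4, and we prove it in rank 3. More generally, we determine exactly which unimodal orderings of the level sizes force a nested partition. We also show that simultaneous $k$- and $l$-saturation, in the sense of Greene and Kleitman, can fail in these posets whenever $k\ge2$ and $l\ge k+3$. All proofs can be checked by hand.

## 1. Introduction

All posets are finite. A bipartite graph with nonempty parts $X,Y$ has the *normalized matching property* (is *NM*) if
$$\frac{|\Gamma(T)|}{|Y|}\ge\frac{|T|}{|X|}\qquad\text{for all }T\subseteq X,$$
where $\Gamma(T)$ is the set of neighbors of $T$. This condition is symmetric in $X$ and $Y$.

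A graded poset of rank $n$ has $n+1$ levels. It is *NM* if the cover graph between every two consecutive levels is NM; equivalently, it has the LYM property [11]. It is *rank-unimodal* if its level sizes weakly increase and then weakly decrease. A chain partition is *nested* if the sets of levels met by its chains are totally ordered by inclusion. A poset is *nested* if it has such a partition.

**Griggs's nesting conjecture** [7, 8]. *Every rank-unimodal NM poset is nested.*

### Previous results

Anderson [2] and Griggs [7] proved the conjecture for rank-symmetric posets, where it gives a symmetric chain decomposition. Wang [12] proved it in rank 2.

In rank 3 it was known under various conditions on the level sizes. Hsu, Logan and Shahriari [9] covered all posets of width at most 7. Escamilla, Nicolae, Salerno, Shahriari and Tirrell [5] reached width 11. Chang and Li [3] added further families, leaving cases as small as $(6,8,12,6)$ and $(6,9,12,6)$ open.

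Karpelevitch [10] recently gave a negative answer to a related question of Shahriari on prescribed chain sizes in NM posets. The posets used there are nested.

### New results

**Theorem A.** *There is an NM poset with level sizes $(192,352,363,330,192)$ that is not nested. Hence Griggs's conjecture is false.*

**Theorem B.** *Every rank-unimodal NM poset of rank at most $3$ is nested.*

Theorem B is part of a complete classification. The levels of a rank-unimodal poset can be listed as $R_0,\dots,R_n$, with $|R_0|\ge\dots\ge|R_n|$, so that each initial segment of the list consists of consecutive levels. For $j=1,\dots,n$, write $d$ if $R_j$ lies below $R_0$ and $u$ if it lies above. We call the resulting word a *type* of the poset. If some sizes coincide, a poset can have several types. Reversing the order exchanges $d$ and $u$, so it suffices to consider words beginning with $d$.

**Theorem C.** *Let $\tau$ be a word beginning with $d$. All NM posets of type $\tau$ are nested if and only if $\tau=d^au^b$ or $\tau=d^aud^b$ for some $a\ge1$ and $b\ge0$.*

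Every word of length at most 3 beginning with $d$ has one of these forms. So Theorem C implies Theorem B.

A chain partition $\mathcal C$ is *$k$-saturated* if $\sum_{C\in\mathcal C}\min(k,|C|)$ equals the largest size of a union of $k$ antichains. Greene and Kleitman [6] proved that every poset has a partition that is both $k$- and $(k+1)$-saturated. West [13] and Chappell [4] constructed posets in which no partition is saturated for two nonconsecutive values below the height. In an NM poset, a partition is nested exactly when it is $k$-saturated for every $k$. Griggs's conjecture therefore predicted that no such failure occurs in a rank-unimodal NM poset.

**Theorem D.** *For all $k\ge2$ and $l\ge k+3$, some rank-unimodal NM poset has no chain partition that is both $k$-saturated and $l$-saturated.*

### Method

The counterexample resembles Chappell's construction [4]. When unions of largest levels are maximum unions of antichains, saturation forces chains to cross prescribed levels. Chappell applies this to a poset built on a thin spine. A distinguished chain can leave the spine at only one position, and different saturation conditions exclude different positions.

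Chappell's nontrivial examples are not NM. Our spine is a zigzag path between the two largest levels, which is NM. The distinguished position is the one vertex of the path left unmatched. The other three levels are attached so that every position is excluded in at least one of several copies of the path.

The positive results use a homological matching theorem of Aharoni and Berger [1]. The new ingredient there is a vanishing result for a complex defined by the matchings of a forest (Lemma 7).

## 2. Preliminaries

Suppose a partition is nested, and let $L,L'$ be levels. The family of chains meeting $L$ and the family of chains meeting $L'$ are comparable under inclusion. They have sizes $|L|$ and $|L'|$. Hence:
$$\text{if }|L|\le|L'|,\text{ then every chain meeting }L\text{ meets }L'.\tag{1}$$

In an NM poset, any union of $k$ largest levels is a maximum-sized union of $k$ antichains. This is a standard consequence of the LYM property [11]. It gives the crossing rule used in [4].

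**Lemma 1.** *Let $F$ be a union of $k$ largest levels of an NM poset. A chain partition is $k$-saturated if and only if each of its chains either lies in $F$ or meets all $k$ of these levels.*

*Proof.* We have $|F|=\sum_C|C\cap F|\le\sum_C\min(k,|C|)$. The partition is $k$-saturated exactly when equality holds in every term. ∎

We need three standard facts about a bipartite graph $G$ with parts $X,Y$. Write $\nu$ for the matching number.

**(F1)** $G$ is NM if and only if it has nonnegative edge weights summing to $1$ at each vertex of $X$ and to $|X|/|Y|$ at each vertex of $Y$. This follows from the max-flow min-cut theorem.

**(F2)** An NM graph has a spanning NM forest. Indeed, weights as in (F1) with minimal support have no cycle in their support, since weight can be shifted alternately around a cycle.

**(F3)** If $G$ is NM and $|X|\le|Y|$, then $\nu(G[X\cup T])\ge|T||X|/|Y|$ for every $T\subseteq Y$. Indeed, the weights restrict to a fractional matching of that size. In particular, some matching covers $X$.

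## 3. The counterexample

### 3.1 Construction

The poset $P$ has levels $V,X,Y,Z,W$, from bottom to top. We give the relations between consecutive levels and take the transitive closure.

**The middle three levels** consist of 11 disjoint copies of one *module*. A module contains:

- elements $x_1,\dots,x_{32}$ of $X$;
- elements $y_1,\dots,y_{33}$ of $Y$;
- thirty elements of $Z$, namely two ten-element sets $A,B$ and elements $z_{13},\dots,z_{22}$.

Its relations are:

- $x_t<y_t$ and $x_t<y_{t+1}$ for $1\le t\le32$ (the spine);
- every element of $A$ lies above $y_1,\dots,y_{11}$;
- $z_t$ lies above $y_{12}$ and $y_t$ for $13\le t\le22$;
- every element of $B$ lies above $y_{23},\dots,y_{33}$.

Thus $|X|=352$, $|Y|=363$ and $|Z|=330$.

**The bottom level** $V$ is the disjoint union of the following groups.

| Group | Each member is covered by exactly |
|---|---|
| 6 elements for each module | $x_1,\dots,x_{11}$ of that module |
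| 6 elements for each module | $x_{22},\dots,x_{32}$ of that module |
| 1 element for each module | $x_{12}$ and $x_{14}$ of that module |
| 12 *shared* elements | $x_{13}$ and $x_{15}$ of all 11 modules |
| 37 *universal* elements | all of $X$ |

Thus $|V|=11\cdot13+12+37=192$.

**The top level** $W$ has 192 elements. In each module put
$$A^+=A\cup\{z_{13},z_{15}\},\qquad B^+=B\cup\{z_{14},z_{16}\}.$$
This gives 22 disjoint twelve-element subsets of $Z$. Assign to them 22 disjoint seven-element subsets of $W$, which is possible since $154\le192$. Each element of a set $A^+$ or $B^+$ is covered by exactly the seven elements assigned to that set. The remaining elements $z_{17},\dots,z_{22}$ of each module are covered by all of $W$.

**Lemma 2.** *$P$ is a graded NM poset.*

*Proof.* We check each pair of consecutive levels in one direction.

*From $V$ to $X$.* The required ratio is $352/192=11/6$. A set containing a universal element has all of $X$ as its neighborhood. The other groups have pairwise disjoint neighborhoods, and each member of a group is adjacent to the whole neighborhood of its group. The ratios of neighborhood size to group size are $11/6$, $11/6$, $2/1$ and $22/12$. All are at least $11/6$.

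*From $X$ to $Y$.* The required ratio is $33/32$. Within a module, any $t\ge1$ elements of $X$ have at least $t+1\ge33t/32$ neighbors.

*From $Z$ to $Y$.* The required ratio is $11/10$. Each component of this graph has ten vertices in $Z$. Any $t\ge1$ of them have at least $t+1\ge11t/10$ neighbors.

*From $Z$ to $W$.* The required ratio is $192/330=32/55$. A set containing some $z_t$ with $t\ge17$ has all of $W$ as its neighborhood. Any other set $T$ has at least $7|T|/12$ neighbors. Finally, $7/12>32/55$, because $385>384$.

In particular, none of these four graphs has an isolated vertex, so $P$ is graded. ∎

### 3.2 The obstruction

**Proposition 3.** *No chain partition of $P$ has all three of the following properties.*

*(a) Every chain meeting $X$ meets $Y$.*

*(b) Every chain meeting $Z$ meets both $X$ and $Y$.*

*(c) Every chain meeting $V$ meets all five levels.*

*Proof.* Suppose there is such a partition. Call an element *long* if its chain meets all five levels. By (c), all elements of $V$ are long.

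The chains through the 12 shared elements contain 12 distinct elements of the form $x_{13}$ or $x_{15}$. There are only 11 modules, so in some module **both $x_{13}$ and $x_{15}$ are long**. We work in that module from now on. Its own three groups in $V$ show that:

- at least six of $x_1,\dots,x_{11}$ are long;
- at least six of $x_{22},\dots,x_{32}$ are long;
- at least one of $x_{12},x_{14}$ is long.

By (a), the partition matches $x_1,\dots,x_{32}$ into $y_1,\dots,y_{33}$ along the spine. Exactly one element $y_g$ is left unmatched, and it determines the matching:
$$x_t\text{ shares its chain with }\begin{cases}y_t&\text{if }t<g,\\ y_{t+1}&\text{if }t\ge g.\end{cases}$$

Suppose $g\ge12$. Then at least six of $y_1,\dots,y_{11}$ are long, so at least six elements of $A$ are long. The set $A^+$ has only seven upper neighbors, so it has at most seven long elements. Therefore:
$$\text{if }g\ge12,\text{ then at most one of }z_{13},z_{15}\text{ is long}.\tag{2}$$
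Similarly, if $g\le22$, then at least six of $y_{23},\dots,y_{33}$ are long, and so are at least six elements of $B$. Therefore:
$$\text{if }g\le22,\text{ then at most one of }z_{14},z_{16}\text{ is long}.\tag{3}$$

For $13\le t\le22$, the only upper cover of $y_t$ is $z_t$. So if $y_t$ is long, then $z_t$ is long. We now exclude every value of $g$.

*Case $g\le13$.* The long elements $x_{13},x_{15}$ are matched to $y_{14},y_{16}$. Thus $z_{14}$ and $z_{16}$ are both long, contrary to (3).

*Case $g\ge16$.* They are matched to $y_{13},y_{15}$. Thus $z_{13}$ and $z_{15}$ are both long, contrary to (2).

*Case $g\in\{14,15\}$.* They are matched to $y_{13},y_{16}$, so $z_{13}$ and $z_{16}$ are long. By (2) and (3), neither $z_{14}$ nor $z_{15}$ is long. The element $x_{14}$ is matched to $y_{14}$ or $y_{15}$, so it is not long. Hence $x_{12}$ is long, and so is its partner $y_{12}$.

By (b), the chain through $z_g$ contains an element of $Y$ that is matched to an element of $X$. The only lower covers of $z_g$ are $y_{12}$ and the unmatched element $y_g$. So this chain contains $y_{12}$, and $z_g$ is long. This is a contradiction. ∎

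**Proof of Theorem A.** We have $|V|=|W|<|Z|<|X|<|Y|$. By (1), a nested partition would satisfy (a), (b) and (c). Apply Lemma 2 and Proposition 3. ∎

### 3.3 Consequences

To *repeat* a level $m$ times, replace it by $m$ consecutive copies joined by the identity matchings. The lowest copy inherits the lower covers, and the highest copy inherits the upper covers. This preserves the NM property. If levels of $P$ are repeated, then choosing one copy of each level gives a subposet isomorphic to $P$.

**Proof of Theorem D.** In $P$, repeat $Y$ exactly $k-1$ times, $X$ twice, and $Z$ exactly $l-k-2$ times. The result is a rank-unimodal NM poset with $l+1$ levels. Suppose it has a partition that is both $k$- and $l$-saturated.

There are two unions $F',F''$ of $k$ largest levels. Each consists of all copies of $Y$ and one copy of $X$. Consider a chain not contained in $F'\cap F''$, say not contained in $F'$. By Lemma 1 it meets every level of $F'$. It is then not contained in $F''$, so it also meets every level of $F''$. Thus any chain meeting a copy of $X$ or $Z$ meets all copies of $X$ and $Y$.

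The levels other than $V$ form a union of $l$ largest levels. By Lemma 1, every chain meeting $V$ meets every level. Restricting the partition to one copy of each level contradicts Proposition 3. ∎

**Proof of necessity in Theorem C.** Suppose $\tau$ begins with $d$ and has neither of the stated forms. Then it has a prefix of one of two kinds.

- *The prefix is $d^au^bd$, with $a\ge1$ and $b\ge2$.* Repeat $X$ exactly $a$ times and $Z$ exactly $b-1$ times. List the levels in the order $Y$, copies of $X$, copies of $Z$, $W$, $V$.
- *The prefix is $d^aud^cu$, with $a,c\ge1$.* Repeat $X$ exactly $a$ times and $V$ exactly $c$ times. List the levels in the order $Y$, copies of $X$, $Z$, copies of $V$, $W$.

In each case the listing has the prefix as its type. For each remaining letter of $\tau$, adjoin a new least element if the letter is $d$, or a new greatest element if it is $u$. We obtain an NM poset of type $\tau$. A nested partition of it would restrict to a nested partition of $P$. ∎

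## 4. A complex of matchings

The rest of the paper proves sufficiency in Theorem C. The letters $X,Y$ now denote the parts of an arbitrary bipartite graph.

All chain complexes are over $\mathbb F_2$. Simplicial complexes contain the empty face, and we grade their chain complexes **by the number of vertices**. Thus $C_j(K)$ has the $j$-element faces as a basis, and our $H_j(K)$ is the usual reduced group $\widetilde H_{j-1}(K;\mathbb F_2)$. With this convention, the chain complex of a join is the tensor product of the chain complexes of its factors.

*Acyclic* means that all homology vanishes. The full simplex $2^S$ is acyclic if $S\ne\emptyset$. We write $K[S]$ for the subcomplex induced on $S$.

### 4.1 A criterion for containing a basis

The next lemma is the homological form of a theorem of Aharoni and Berger [1, Theorem 4.5]. We include a proof for completeness.

**Lemma 4.** *Let $N$ be a matroid and $K$ a simplicial complex on a finite set $E$. Suppose that $H_j(K[S])=0$ whenever $S\subseteq E$ and $j<\operatorname{rk}E-\operatorname{rk}(E\setminus S)$. Then some basis of $N$ is a face of $K$.*

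*Proof.* Suppose not. Then $\operatorname{rk}E\ge1$, and no face of $K$ spans $N$. Let $Q$ be the order complex of the flats other than $E$. It is a cone with apex $\operatorname{cl}(\emptyset)$, so it is acyclic.

We construct a chain map $\varphi:C(Q)\to C(K)$ that fixes the empty face and sends each flag $c=(F_1\subsetneq\dots\subsetneq F_j)$ into $C_j(K[E\setminus F_1])$. Inductively, $\varphi(\partial c)$ is a cycle of degree $j-1$ in $K[E\setminus F_1]$. Since $j\le\operatorname{rk}E-\operatorname{rk}F_1$, it is a boundary there. Let $\varphi(c)$ be a chain in that subcomplex with this boundary.

Let $\psi:C(K)\to C(Q)$ be barycentric subdivision followed by the simplicial map $\sigma\mapsto\operatorname{cl}(\sigma)$. It also fixes the empty face. For nonempty $c$ as above, every flag occurring in $\psi\varphi(c)$ has least member $\operatorname{cl}(v)$ for some $v\notin F_1$. So $c$ does not occur in $\psi\varphi(c)$.

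Thus $\psi\varphi$ has trace 1 in degree 0 and trace 0 in every other degree. Since $Q$ is acyclic, this contradicts the Hopf trace formula. ∎

### 4.2 An auxiliary chain complex

Let $G$ be a bipartite graph with parts $X,Y$, possibly empty, and let $I\subseteq X$. Define $D(G,I)$ to have as a basis the edge sets $\omega$ in which

- every vertex of $Y$ has degree at most 1, and
- every vertex of $I$ has degree at least 1.

The degree of $\omega$ is $|\omega|$. Its boundary is the sum of those sets $\omega-e$, for $e\in\omega$, that still cover $I$. This is a chain complex: it is the quotient of the simplicial chain complex $D(G,\emptyset)$ by the subcomplex spanned by the sets that fail to cover $I$.

**Lemma 5.** *$H_j(D(G,I))=0$ for $j<\max(|I|,\nu(G))$.*

*Proof.* There are no basis elements of degree less than $|I|$. For the bound $\nu(G)$, we use induction on $|I|$, for all graphs at once.

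The complex $D(G,\emptyset)$ is the tensor product, over the nonisolated $y\in Y$, of the complexes $\mathbb F_2^{\deg y}\to\mathbb F_2$ in degrees 1 and 0. Each of these maps is onto. So homology can occur only in the degree equal to the number of nonisolated vertices of $Y$. That number is at least $\nu(G)$.

For $x\in X\setminus I$ there is a short exact sequence
$$0\to D(G-x,I)\to D(G,I)\to D(G,I\cup\{x\})\to0.$$
It gives an exact sequence
$$H_j(D(G,I))\to H_j(D(G,I\cup\{x\}))\to H_{j-1}(D(G-x,I)).$$
If $j<\nu(G)$, both outer groups vanish, because $\nu(G-x)\ge\nu(G)-1$. ∎

Call a matching that covers $X$ an *$X$-matching*. Every basis element of $D(G,X)$ contains an $X$-matching, so $D(G,X)=0$ if there is none.

Let $\varepsilon$ send each $X$-matching to 1 and every other basis element to 0. The boundary of a basis element of degree $|X|+1$ is a sum of exactly two $X$-matchings. Hence $\varepsilon$ is a chain map from $D(G,X)$ to a copy of $\mathbb F_2$ in degree $|X|$.

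**Lemma 6.** *If $G$ is a forest with an $X$-matching, then $\varepsilon$ induces an isomorphism on homology.*

*Proof.* Use induction on $|X|$. The case $X=\emptyset$ is trivial. Otherwise choose an edge $e=xy$, with $x\in X$, one of whose ends is a leaf. Whichever end it is, the forest $G-x-y$ has a matching covering $X\setminus\{x\}$.

The basis elements in which $e$ is the only edge at $x$ span a subcomplex $D'$. It is isomorphic to $D(G-x-y,X\setminus\{x\})$ with degrees raised by one. By induction, the restriction of $\varepsilon$ to $D'$ is an isomorphism on homology.

If $x$ is a leaf, then $D'=D(G,X)$. If $y$ is a leaf, a basis of $D(G,X)/D'$ consists of the sets in which $x$ is covered by an edge other than $e$. In these sets $e$ can be freely added or removed. The quotient is therefore a tensor product with the acyclic factor $C(2^{\{e\}})$, and so it is acyclic. ∎

### 4.3 The vanishing lemma

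For a graph $G$ with an $X$-matching, define the simplicial complex
$$K(G)=\{\sigma\subseteq X\cup Y:\ \text{some $X$-matching has no edge with both ends in }\sigma\}.$$
For $S\subseteq X\cup Y$, write $S_X=S\cap X$ and $S_Y=S\cap Y$.

**Lemma 7.** *Let $G$ be an NM forest with $|X|\le|Y|$, and let $0\le r\le|X|$. If $H_j(K(G)[S])\ne0$, then*
$$j\ \ge\ \frac r{|X|}\,|S_X|+\Bigl(1-\frac r{|Y|}\Bigr)|S_Y|.$$

*Proof.* Let $\mathcal D$ be the subcomplex of $D(G,X)\otimes C(2^S)$ spanned by the pairs $(\omega,\sigma)$ such that no edge of $\omega$ has both ends in $\sigma$. We compute its homology in two ways.

*First computation.* The map $\varepsilon\otimes\mathrm{id}$ sends $\mathcal D$ to $C(K(G)[S])$ and lowers degrees by $|X|$. Filter both complexes by $|\sigma|$. The associated graded complexes split as direct sums over $\sigma$.

The summand of the source at $\sigma$ is $D(G_\sigma,X)$, where $G_\sigma$ is obtained from $G$ by deleting the edges with both ends in $\sigma$. If $\sigma\notin K(G)$, both summands are zero. If $\sigma\in K(G)$, the map of summands is $\varepsilon$, which is an isomorphism on homology by Lemma 6. The filtrations are finite, so
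$$H_j(K(G)[S])\cong H_{j+|X|}(\mathcal D).\tag{4}$$

*Second computation.* Call $y\in S_Y$ *free* in $(\omega,\sigma)$ if no edge of $\omega$ joins it to $\sigma\cap X$. Deleting edges from $\omega$ or vertices from $\sigma$ keeps free vertices free. So the pairs with at least one free vertex span a subcomplex $\mathcal D'$.

Filter $\mathcal D'$ by $|\omega|+|\sigma\cap X|$. The associated graded complex splits according to $(\omega,\sigma\cap X)$. In each summand, $\sigma\cap Y$ ranges over all subsets of the nonempty set of free vertices. Each summand is thus the chain complex of a nonempty simplex, with degrees shifted. Hence $\mathcal D'$ is acyclic.

Now consider a basis element of $\mathcal D/\mathcal D'$. Each $y\in S_Y$ is joined by $\omega$ to a unique vertex $f(y)\in\sigma\cap X$. In particular, $\sigma\subseteq S_X$. Deleting an edge $f(y)y$ or a vertex $f(y)$ gives zero in the quotient. So the quotient splits as a direct sum over the maps $f:S_Y\to S_X$ that send each vertex to a neighbor.

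Fix $f$. The rest of $\omega$ is an arbitrary basis element of $D(G-S_Y,X\setminus f(S_Y))$. The rest of $\sigma$ is an arbitrary subset of $S_X\setminus f(S_Y)$. The summand of $f$ is therefore
$$D\bigl(G-S_Y,\,X\setminus f(S_Y)\bigr)\otimes C\bigl(2^{S_X\setminus f(S_Y)}\bigr),$$
with degrees raised by $|S_Y|+|f(S_Y)|$. It is acyclic unless $f$ is onto. Together with (4), this gives
$$H_j(K(G)[S])\cong\bigoplus_{f\text{ onto}}H_{j+|X|-|S|}\bigl(D(G-S_Y,\,X\setminus S_X)\bigr).$$

*Conclusion.* Suppose this group is nonzero. By Lemma 5 and (F3),
$$j+|X|-|S|\ge|X|-|S_X|\qquad\text{and}\qquad j+|X|-|S|\ge\nu(G-S_Y)\ge|X|-\frac{|X|}{|Y|}|S_Y|.$$
That is,
$$j\ge|S_Y|\qquad\text{and}\qquad j\ge|S_X|+\Bigl(1-\frac{|X|}{|Y|}\Bigr)|S_Y|.$$
Multiply the first inequality by $1-r/|X|$ and the second by $r/|X|$, and add. ∎

## 5. The positive theorem

A matroid of rank $r$ on a set $L$ is *uniformly dense* if $\operatorname{rk}T\ge r|T|/|L|$ for all $T\subseteq L$.

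**Theorem 8.** *Let $h\ge2$, and let $L_1,\dots,L_h$ be disjoint nonempty sets with $|L_1|\le\dots\le|L_h|$. For $i<h$, let $G_i$ be an NM graph with parts $L_i,L_{i+1}$. Let $M$ and $M'$ be uniformly dense matroids of the same rank $r$ on $L_1$ and $L_h$, respectively. Then there are injections $\mu_i:L_i\to L_{i+1}$ along edges of $G_i$, and a basis $B$ of $M$, such that $\mu_{h-1}\cdots\mu_1(B)$ is a basis of $M'$.*

*Proof.* By (F2) we may assume that each $G_i$ is a forest. Take disjoint copies of these forests. In the copy of $G_i$, write $v^+$ for $v\in L_i$ and $v^-$ for $v\in L_{i+1}$. Let $E$ be the union of the vertex sets of the copies, and let
$$K=K(G_1)*\dots*K(G_{h-1}).$$
For $v\in L_i$, give its copies the weights
$$w(v^+)=\frac r{|L_i|},\qquad w(v^-)=1-\frac r{|L_i|}.$$
Let $w(S)$ be the total weight of a set $S\subseteq E$. By Lemma 7 and the Künneth formula,
$$H_j(K[S])=0\qquad\text{whenever }j<w(S).\tag{5}$$

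Let $N$ be the matroid on $E$ given by the direct sum of:

- $M$, on $\{v^+:v\in L_1\}$;
- the uniform matroid of rank 1 on $\{v^-,v^+\}$, for each $v\in L_i$ with $1<i<h$;
- the dual of $M'$, on $\{v^-:v\in L_h\}$.

In each summand, every subset has rank at least its weight, with equality for the whole ground set. For the dual of $M'$, this holds because the rank of $T$ is
$$|T|-r+\operatorname{rk}_{M'}(L_h\setminus T)\ \ge\ \Bigl(1-\frac r{|L_h|}\Bigr)|T|.$$
Consequently $\operatorname{rk}_NE-\operatorname{rk}_N(E\setminus S)\le w(S)$ for every $S$. By (5) and Lemma 4, some basis $\sigma$ of $N$ is a face of $K$.

Define $B_i=\{v\in L_i:v^+\in\sigma\}$ for $i<h$, and $B_i=\{v\in L_i:v^-\notin\sigma\}$ for $i>1$. The two definitions agree when both apply, because $\sigma$ contains exactly one of $v^-,v^+$. Moreover, $B_1$ is a basis of $M$ and $B_h$ is a basis of $M'$.

Since $\sigma\in K$, each $G_i$ has a matching $\mu_i$ that covers $L_i$ and has no edge with both ends in $\sigma$. This means that $\mu_i(B_i)\subseteq B_{i+1}$. As $|B_1|=|B_h|=r$, the composite maps $B_1$ onto $B_h$. ∎

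**Proof of sufficiency in Theorem C.** Let $R_0,\dots,R_n$ be a listing of type $\tau=d^au^b$ or $\tau=d^aud^b$.

For each $j\ge1$, (F3) provides a matching of $R_j$ into the adjacent level in the direction of $R_0$. Any choice of these matchings defines a chain partition. It suffices to choose them so that
$$\text{every chain meeting }R_j\text{ meets }R_{j-1}\qquad(1\le j\le n),\tag{6}$$
since the levels met by each chain then form an initial segment of the listing.

Condition (6) is automatic when $R_j$ and $R_{j-1}$ are adjacent levels. This settles the case $\tau=d^a$. Otherwise the only indices to consider are $j=a+1$ and, if $\tau=d^aud^b$ with $b\ge1$, also $j=a+2$. In that last situation put $J=R_{a+2}$. In all other situations put $J=\emptyset$.

Set
$$h=a+1,\qquad (L_1,\dots,L_h)=(R_a,\dots,R_0),\qquad r=|R_{a+1}|.$$
Then $|J|\le r\le|L_1|$. Let $M'$ be the transversal matroid on $L_h$ whose independent sets are those that can be matched into $R_{a+1}$.

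Enlarge $J$ to a set $J^+$ of size $r$ by adding dummy vertices adjacent to all of $L_1$. These are the "ghosts" of [9]. The graph between $J^+$ and $L_1$ is NM. Indeed, a set containing a dummy is adjacent to all of $L_1$, while a nonempty $T\subseteq J$ satisfies $|\Gamma(T)|/|L_1|\ge|T|/|J|\ge|T|/r$. Let $M$ be the transversal matroid on $L_1$ whose independent sets are those that can be matched into $J^+$.

By (F3), both $M$ and $M'$ are uniformly dense of rank $r$. Apply Theorem 8 to the cover graphs between the $L_i$. It gives injections $\mu_i$, a basis $B$ of $M$, and its image $B'$, which is a basis of $M'$. Choose the matchings as follows.

- Between $L_i$ and $L_{i+1}$, use $\mu_i$.
- Match $R_{a+1}$ onto $B'$.
- Match $J^+$ onto $B$, and discard the dummies.
- Choose all other matchings arbitrarily.

A chain meeting $R_{a+1}$ passes through $B'$, so it continues down to $B\subseteq R_a$. A chain meeting $J$ passes through $B$, so it continues up through $B'$ to $R_{a+1}$. This proves (6), and completes the proofs of Theorems C and B. ∎
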